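# The dimension of splines on T-meshes, one derivative at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourrain proved that the dimension of a spline space on a planar T-mesh is a combinatorial count plus a homological defect, and he bounded the defect by the weights of the maximal interior segments. We give a short, self-contained proof. The count is exact when no smoothness is imposed, and again when full smoothness is imposed. Raising the smoothness along a segment by one order is a univariate problem, because the jump of the next derivative is a univariate spline. This observation gives both the lower and the upper bound, without homology or conformality matrices. Rank–nullity then identifies the defect with Mourrain's homology group.

## 1. The theorem

### Meshes

As in [1], a *T-mesh* is a finite family of closed axis-parallel rectangles (*cells*) with disjoint interiors in the $(s,t)$-plane. Their boundaries are divided into *edges*, which meet only at their endpoints (*vertices*). Every vertex lies on a horizontal edge and a vertical edge. The union $\Omega$ of the cells is simply connected and has connected interior. It need not be a rectangle, and the mesh need not be hierarchical.

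Let $F$ be the set of cells, $E=E_h\cup E_v$ the set of horizontal and vertical interior edges, and $V$ the set of interior vertices. We use three standard facts.

- An interior edge separates two cells and can meet $\partial\Omega$ only at its endpoints. An interior vertex lies on three or four edges, all interior.
- Any two cells are joined by a chain of cells in which consecutive cells share an edge.
- Since $\Omega$ is a closed disc, whose boundary has equally many edges and vertices, Euler's formula gives

$$|F|-|E|+|V|=1. \tag{1}$$

### Splines

Fix $m,n\ge0$. Let $P$ be the space of real polynomials of degree at most $m$ in $s$ and at most $n$ in $t$. A *smoothness distribution* is a map $r:E\to\mathbb Z$ with $-1\le r\le n$ on $E_h$ and $-1\le r\le m$ on $E_v$.

The spline space $S(r)\subseteq P^F$ consists of the piecewise polynomials whose normal derivatives of order at most $r(\tau)$ agree across each $\tau\in E$. The value $-1$ imposes no condition. Equivalently, if $\ell_\tau=0$ is the line through $\tau$, the two polynomials adjacent to $\tau$ differ by an element of

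$$I_\tau=\{p\in P:\ \ell_\tau^{\,r(\tau)+1}\text{ divides }p\}.$$

For $\gamma\in V$, let $r_h(\gamma)$ be the minimum of $r$ over the *vertical* edges at $\gamma$. This is the smoothness at $\gamma$ in the horizontal direction. Let $r_v(\gamma)$ be the minimum over the horizontal edges. Define the *count*

$$
\begin{aligned}
D(r)={}&(m+1)(n+1)|F|-(m+1)\sum_{\tau\in E_h}(r(\tau)+1)-(n+1)\sum_{\tau\in E_v}(r(\tau)+1)\\
&+\sum_{\gamma\in V}(r_h(\gamma)+1)(r_v(\gamma)+1)
\end{aligned}
$$

and the *defect*

$$h(r)=\dim S(r)-D(r).$$

### Weights

A *segment* is a union of consecutive collinear interior edges. A maximal segment is *interior* if it does not meet $\partial\Omega$. Number the maximal interior segments $\rho_1,\dots,\rho_N$ in any order. Let $\Gamma_j$ be the set of vertices of $\rho_j$ that lie on no $\rho_i$ with $i>j$.

When $r$ is constant along each maximal segment, put

$$
\begin{aligned}
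\omega_j&=\sum_{\gamma\in\Gamma_j}(m-r_h(\gamma)), & c_j&=(n-r(\rho_j))(m+1-\omega_j) &&\text{if $\rho_j$ is horizontal},\\
\omega_j&=\sum_{\gamma\in\Gamma_j}(n-r_v(\gamma)), & c_j&=(m-r(\rho_j))(n+1-\omega_j) &&\text{if $\rho_j$ is vertical}.
\end{aligned}
$$

The number $\omega_j$ is the *weight* of $\rho_j$. We write $x_+=\max(x,0)$.

### The homological term

Orient the edges. Define $\partial:P^E\to P^V$ by letting $(\partial q)_\gamma$ be the sum of the $q_\tau$ over the edges entering $\gamma$, minus the sum over the edges leaving it. With $I_\gamma=\sum_{\tau\ni\gamma}I_\tau$, this restricts to a map

$$\partial_I:\bigoplus_{\tau\in E}I_\tau\longrightarrow\bigoplus_{\gamma\in V}I_\gamma .$$

Mourrain's group $H_0=H_0(\mathfrak I^{r}_{m,n})$ is by definition the cokernel of $\partial_I$.

**Theorem** (Mourrain [1, Theorems 3.1 and 3.7]). *Let $r$ be a smoothness distribution.*

**(a)** $h(r)\ge0$.

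**(b)** *If $r$ is constant along each maximal segment, then $h(r)\le\sum_{j=1}^N(c_j)_+$.*

**(c)** $h(r)=\dim H_0$. *That is, $\dim S(r)=D(r)+\dim H_0$.*

His two criteria for equality in (b), Theorem 3.9 and Proposition 3.11 of [1], are proved in Section 6.

*Conventions.* In [1], one nonnegative order of smoothness is assigned to each mesh line, which is a special case of the hypothesis in (b). An order above the degree can be replaced by the degree without changing $S(r)$ or $H_0$. This truncation appears in [1, Lemma 1.5] and is implicit in the formulas there. The subscripts $h$ and $v$ are interchanged in the printed Definition 3.5 of [1]. Our weights are those used in its proofs and in its statement for constant smoothness. Numbering refers to the arXiv version.

## 2. Earlier proofs, and what is new

Dimension formulas for degree large relative to the smoothness go back to Deng, Chen and Feng [2]. Two methods are in use for arbitrary smoothness.

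**The homological method.** Following Billera [3] and Schenck and Stillman [4], Mourrain obtains (c), and hence (a), from the long exact sequence of three chain complexes. For (b), he computes the syzygies at each vertex and presents $H_0$ by half-edge generators and relations. He reduces this to a presentation by maximal segments, passes to initial terms, and counts these by apolarity. The extensions [5, 6, 7] are also homological, and Huang's recent refinement [8] starts from the same presentation.

**The smoothing cofactor method** [9]. Li and Deng [10] parametrize splines of constant smoothness by edge and vertex cofactors, treating cross-cuts, rays and interior segments separately. They assemble a global conformality matrix and put it in block triangular form when the weights are large. For the highest order of smoothness, Huang and Chen [11] refine this analysis, obtain a sharper lower bound, and show that their formula agrees with Mourrain's.

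**What is new** is the proof of the bounds. We derive both from a single inequality, Lemma 2, which compares the defects of two neighbouring smoothness distributions. We never present $H_0$, parametrize $S(r)$, or reconstruct a spline from its jumps in proving them. No global matrix is formed, and all kinds of segments are covered by the same lemma. Part (c) is the usual argument reduced to rank–nullity. We claim no new idea for it, and the bounds do not depend on it.

Several ingredients have precedents.

- Lemma 1 is the upper-bound half of the Curry–Schoenberg count of B-splines [12]. We include a proof.
- Edgewise smoothness, the use of minima at vertices, and weights of non-maximal segments appear in Toshniwal and Villamizar [7]. They prove (c) in that generality. They also show homologically that $H_0=0$ persists when smoothness is lowered along segments of large weight.
- Dokken, Lyche and Pettersen [13] study the change in dimension under refinement, taking the homological formula as input.
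- The four-quadrant identity in Lemma 2 is the local conformality condition of the cofactor method. Within that method, Wu, Deng and Chen [14] attach univariate spline spaces to segments.
- Upper bounds that depend on an ordering go back to Schumaker [15].

## 3. Raising the smoothness by one

**Lemma 1.** *Let $a_0<\dots<a_e$, let $\mu_0,\dots,\mu_e\in\{0,\dots,m+1\}$, and put $w=\sum_i\mu_i$. Let $G$ be the space of piecewise polynomials on $\mathbb R$ of degree at most $m$, with breakpoints $a_i$, that vanish outside $[a_0,a_e]$ and are $C^{m-\mu_i}$ at each $a_i$. Then*

$$\dim G\le(w-m-1)_+ .$$

*Proof.* Lowering a positive $\mu_i$ by one imposes one linear condition. It therefore suffices to show that $G=0$ when $w\le m+1$.

Let $g\in G$ and let $p$ be any polynomial. Choose a polynomial $\varphi$ with $\varphi^{(m+1)}=p$. Its remainder modulo $\prod_i(s-a_i)^{\mu_i}$ has degree at most $m$. Subtracting this remainder, we may assume that $\varphi^{(j)}(a_i)=0$ for $j<\mu_i$. Integration by parts on each interval gives

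$$\int g\,p=\sum_{i=0}^e\sum_{j=0}^m(-1)^{m+1-j}\Bigl(g^{(m-j)}(a_i+)-g^{(m-j)}(a_i-)\Bigr)\,\varphi^{(j)}(a_i).$$

Every term is zero: the jump vanishes if $j\ge\mu_i$, and the last factor vanishes if $j<\mu_i$. Polynomials are dense in $L^2[a_0,a_e]$, so $g=0$. ∎

Now let $\rho$ be a horizontal segment, not necessarily maximal, whose edges all have smoothness $k-1$, where $0\le k\le n$. A *step on $\rho$* replaces $r$ by the distribution $r^+$ that equals $k$ on the edges of $\rho$ and equals $r$ elsewhere.

Call a vertex $\gamma$ of $\rho$ *tied* if it is interior and every horizontal edge at $\gamma$ outside $\rho$ has smoothness at least $k$. In particular, an interior vertex with no horizontal edge outside $\rho$ is tied. Put

$$\mu(\gamma)=\begin{cases}m-r_h(\gamma)&\text{if $\gamma$ is tied},\\ m+1&\text{otherwise},\end{cases}
\qquad\qquad w=\sum_{\gamma\in\rho}\mu(\gamma),$$

where the sum includes the endpoints of $\rho$. The *cost* of the step is $(m+1-w)_+$. For vertical segments, exchange $s$ with $t$, $m$ with $n$, and horizontal with vertical throughout.

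**Lemma 2.** *A step lowers the defect by at most its cost. More precisely,*

$$D(r)-D(r^+)=w-m-1, \tag{2}$$

$$\dim S(r)-\dim S(r^+)\le(w-m-1)_+, \tag{3}$$

*and therefore $h(r)-h(r^+)\le(m+1-w)_+$.*

*Proof.* Let the vertices of $\rho$ be $\gamma_i=(a_i,b)$ with $a_0<\dots<a_e$, and write $\mu_i=\mu(\gamma_i)$.

The step raises $r$ by one on $e$ edges. It raises $r_v$ by one at the tied vertices and nowhere else, and it leaves $r_h$ unchanged. Hence

$$D(r)-D(r^+)=e(m+1)-\sum_{\gamma_i\text{ tied}}(r_h(\gamma_i)+1)=e(m+1)-\sum_{i=0}^e(m+1-\mu_i),$$

which is (2).

For $f\in S(r)$, let $g$ be the jump of the $k$-th normal derivative across $\rho$:

$$g(s)=\partial_t^kf(s,b+)-\partial_t^kf(s,b-)\qquad(a_{i-1}<s<a_i,\ \ 1\le i\le e),$$

extended by zero outside $[a_0,a_e]$. The linear map $f\mapsto g$ has kernel $S(r^+)$. So (3) follows from Lemma 1 once we know that $g$ is $C^{m-\mu_i}$ at $a_i$. If $\gamma_i$ is not tied, there is nothing to check.

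Suppose $\gamma_i$ is tied. Let $f_{NE},f_{NW},f_{SE},f_{SW}$ be the polynomial pieces of $f$ in the four quadrants at $\gamma_i$. Two of them coincide at a T-junction. The pieces of $g$ just to the right and just to the left of $a_i$ are

$$\partial_t^k(f_{NE}-f_{SE})(s,b)\qquad\text{and}\qquad\partial_t^k(f_{NW}-f_{SW})(s,b).$$

On a side where $\rho$ continues, this is the definition of $g$. On a side where it does not, the two quadrants belong to one cell or are separated by an edge of smoothness at least $k$. There the expression is zero, as is $g$.

The difference of the two pieces is thus

$$\partial_t^k\bigl[(f_{NE}-f_{NW})-(f_{SE}-f_{SW})\bigr](s,b).$$

Both differences inside the bracket are divisible by $(s-a_i)^{r_h(\gamma_i)+1}$. This remains true after applying $\partial_t^k$ and setting $t=b$. So $g$ has smoothness $r_h(\gamma_i)=m-\mu_i$ at $a_i$, which proves (3).

Subtracting (2) from (3) gives the last assertion. ∎

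## 4. Proof of the bounds

The defect vanishes at both extremes of smoothness.

- Let $r_{\min}\equiv-1$. Then $S(r_{\min})=P^F$ and $D(r_{\min})=|F|\dim P$. So $h(r_{\min})=0$.
- Let $r_{\max}$ equal $n$ on $E_h$ and $m$ on $E_v$. Adjacent pieces must then coincide, so $S(r_{\max})\cong P$. By (1), $D(r_{\max})=(|F|-|E|+|V|)\dim P=\dim P$. So $h(r_{\max})=0$.

We walk by steps from $r_{\min}$ to $r$, and then from $r$ to $r_{\max}$.

**Proof of (a).** Start at $r_{\min}$. Take the interior edges in decreasing order of the value of $s+t$ at their midpoints, breaking ties arbitrarily. Raise each edge $\tau$ to its prescribed smoothness by steps on $\tau$ alone.

We claim that every such step has cost zero. By symmetry, suppose $\tau$ is horizontal, and let $\gamma$ be its left endpoint. It suffices to show that $\mu(\gamma)=m+1$, which holds by definition unless $\gamma$ is tied.

If $\gamma$ is tied, it is interior and lies on at least three edges. One of these runs leftwards or downwards from $\gamma$. That edge comes after $\tau$ in our order, so it still has smoothness $-1$. It cannot be horizontal, because $\gamma$ is tied. It is therefore vertical, so the current value of $r_h(\gamma)$ is $-1$, and again $\mu(\gamma)=m+1$.

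By Lemma 2 the defect never decreases along this walk. Hence $h(r)\ge h(r_{\min})=0$. ∎

**Proof of (b).** To *erase* a maximal segment means to raise its smoothness to the maximum, by steps on the whole segment. Start at $r$. Erase $\rho_N,\rho_{N-1},\dots,\rho_1$ in this order, and then erase the remaining maximal segments. The walk ends at $r_{\max}$.

Consider a step on $\rho_j$, say horizontal. Since $\rho_j$ is maximal and interior, all its vertices are tied. At a vertex outside $\Gamma_j$, the vertical edges have already been erased, so $\mu=0$. At a vertex in $\Gamma_j$, they still have their original smoothness. Hence $w=\omega_j$. Erasing $\rho_j$ takes $n-r(\rho_j)$ steps, of total cost

$$(n-r(\rho_j))(m+1-\omega_j)_+=(c_j)_+ .$$

Each remaining maximal segment contains a boundary vertex. That vertex is not tied, so every step on the segment has cost zero.

Summing Lemma 2 along the walk gives $h(r)=h(r)-h(r_{\max})\le\sum_j(c_j)_+$. ∎

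## 5. The defect is the homological term

**Proof of (c).** Define $\delta:P^F\to P^E$ by letting $(\delta f)_\tau$ be the piece of $f$ on the left of the oriented edge $\tau$ minus the piece on its right. Then $\ker\delta\cong P$. Also $\partial\delta=0$, because the differences around an interior vertex telescope.

The map $\partial$ is onto. Indeed, from $\gamma\in V$ follow edges leftwards or downwards until the boundary is reached. Placing $\pm p$ on the edges of this path, according to their orientations, gives an element whose image is $p$ at $\gamma$ and zero elsewhere. By (1),

$$\dim\ker\partial=(|E|-|V|)\dim P=(|F|-1)\dim P=\dim\operatorname{im}\delta ,$$

so $\ker\partial=\operatorname{im}\delta$.

Consequently $\delta$ maps $S(r)=\delta^{-1}\bigl(\bigoplus_\tau I_\tau\bigr)$ onto $\ker\partial_I$, with kernel $P$. Rank–nullity for $\partial_I$, followed by (1), gives

$$
\begin{aligned}
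\dim S(r)&=\dim P+\sum_{\tau\in E}\dim I_\tau-\sum_{\gamma\in V}\dim I_\gamma+\dim H_0\\
&=|F|\dim P-\sum_{\tau\in E}\dim(P/I_\tau)+\sum_{\gamma\in V}\dim(P/I_\gamma)+\dim H_0 .
\end{aligned}
$$

Use the basis $(s-a)^i(t-b)^j$ of $P$ centred at a point of $\tau$, or at $\gamma$. It shows that $\dim(P/I_\tau)$ is $(m+1)(r(\tau)+1)$ for horizontal $\tau$ and $(n+1)(r(\tau)+1)$ for vertical $\tau$, and that $\dim(P/I_\gamma)=(r_h(\gamma)+1)(r_v(\gamma)+1)$. The right-hand side is therefore $D(r)+\dim H_0$. ∎

## 6. The equality cases

The same walk gives Mourrain's two equality criteria together.

**Corollary.** *If $r$ is constant along each maximal segment, then*

$$\max_{0\le j\le N}\ \sum_{i>j}c_i\ \le\ h(r)\ \le\ \sum_{i=1}^N(c_i)_+ .$$

*In particular:*

1. *If $\omega_i\ge m+1$ for every horizontal $\rho_i$ and $\omega_i\ge n+1$ for every vertical $\rho_i$, then $\dim S(r)=D(r)$* [1, Theorem 3.9].
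2. *If $\omega_i\le m+1$ for every horizontal $\rho_i$ and $\omega_i\le n+1$ for every vertical $\rho_i$, then $\dim S(r)=D(r)+\sum_ic_i$* [1, Proposition 3.11].

*Proof.* The upper bound is (b). Let $r'$ be the distribution reached in its proof after erasing the $\rho_i$ with $i>j$. By (2), $D(r')=D(r)+\sum_{i>j}c_i$. Since $S(r)\supseteq S(r')$, part (a) applied to $r'$ gives

$$\dim S(r)\ge\dim S(r')\ge D(r)+\sum_{i>j}c_i .$$

In case 1, all $c_i\le0$, and we take $j=N$. In case 2, all $c_i\ge0$, and we take $j=0$. ∎

**Remark.** In Sections 3 and 4, simple connectivity was used only to evaluate $h(r_{\max})$. So for any $\Omega$ with connected interior, with or without holes, the same proof gives

$$0\le h(r)\le\sum_j(c_j)_++(m+1)(n+1)\bigl(1-|F|+|E|-|V|\bigr)$$

whenever $r$ is constant along each maximal segment.
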